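\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vq}{\vec q}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Corr}{Furstenberg Correspondence Principle}
\newtheorem*{BLT}{Bergelson--Leibman Theorem}
\newtheorem*{FL}{Fundamental Lemma of the Sieve}

\begin{document}

\begin{abstract}
Frantzikinakis, Host, and Kra proved that the parameter in the polynomial multidimensional Szemer\'edi Theorem can be taken of the form $p-1$, or $p+1$, with $p$ prime. Their argument rests on the Gowers uniformity of the von Mangoldt function, and hence on the inverse theorem for the Gowers norms and on equidistribution in nilmanifolds. We give a short proof that needs neither. It derives the result from the Bergelson--Leibman Theorem using only the prime number theorem in arithmetic progressions and the fundamental lemma of the sieve. Their theorem on mean convergence along the primes follows as well.
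\end{abstract}

\title[Shifted primes without nilsequences]{The polynomial multidimensional Szemer\'edi Theorem along shifted primes, without nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background and results}
Bergelson and Leibman~\cite{BL} showed that a dense subset of $\Z^\ell$ contains every polynomial pattern with zero constant terms. Frantzikinakis, Host, and Kra~\cite{FHK2} showed that the parameter of the pattern can be chosen to be a shifted prime. We give an elementary deduction of the second theorem from the first.

Write $\PP$ for the set of primes. The \emph{upper Banach density} $d^*(E)$ of $E\subset\Z^\ell$ is the $\limsup$ of $|E\cap I|/|I|$ over boxes $I$ all of whose sides tend to infinity.

\begin{theorem}[\cite{FHK2}]\label{th:comb}
Suppose that $E\subset\Z^\ell$ satisfies $d^*(E)>0$, that $\vq_1,\ldots,\vq_m\colon\Z\to\Z^\ell$ are polynomials vanishing at $0$, and that $r\in\{1,-1\}$. Then
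$$
d^*\bigl(E\cap(E-\vq_1(p-r))\cap\ldots\cap(E-\vq_m(p-r))\bigr)>0
$$
for a set of primes $p$ of positive lower relative density in $\PP$.
\end{theorem}

S\'ark\"ozy~\cite{S} treated differences in subsets of $\Z$, and three term progressions were handled in~\cite{FHK1}. Wooley and Ziegler~\cite{WZ} settled the case $\ell=1$ by a reduction to nilsystems, and Bergelson, Leibman, and Ziegler~\cite{BLZ} settled the linear case. Both~\cite{BLZ} and~\cite{FHK2} depend on the Gowers uniformity of the modified von Mangoldt function. That result combines the transference argument of~\cite{GT1}, the orthogonality of the M\"obius function to nilsequences~\cite{GT2}, quantitative equidistribution on nilmanifolds~\cite{GT3}, and the inverse theorem for the Gowers norms~\cite{GTZ}, which together run to more than three hundred pages. The recent quantitative results of Krause, Mousavi, Tao, and Ter\"av\"ainen~\cite{KMTT}, for special families of polynomials, also use Gowers uniformity of the primes.

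The proof given here replaces all of this input by the direct arguments of Sections~\ref{S:linear}--\ref{S:compare}. From number theory we quote only the textbook facts of Section~\ref{S:NT}. From ergodic theory we quote the correspondence principle and the Bergelson--Leibman Theorem, which is itself a consequence of the result being proved. No inverse theorem or structure theorem enters the deduction.

By a \emph{system} we mean a probability space $(X,\X,\mu)$ with a measure preserving action $(T^{\vec v})_{\vec v\in\Z^\ell}$, that is, with $\ell$ commuting invertible measure preserving transformations. We work with the ergodic form of Theorem~\ref{th:comb}.

\begin{theorem}[\cite{FHK2}]\label{th:ergodic}
Let $S$ be a set of positive measure in a system, and let $\vq_1,\ldots,\vq_m$ and $r$ be as in Theorem~\ref{th:comb}. Then
$$
\mu\bigl(S\cap T^{-\vq_1(p-r)}S\cap\ldots\cap T^{-\vq_m(p-r)}S\bigr)>0
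$$
for a set of primes $p$ of positive lower relative density in $\PP$.
\end{theorem}

The convergence theorem of~\cite{FHK2} comes out of the same argument.

\begin{theorem}[\cite{FHK2}]\label{th:conv}
Given a system, functions $f_1,\ldots,f_m\in L^\infty(\mu)$, and polynomials $\vq_1,\ldots,\vq_m\colon\Z\to\Z^\ell$, set $\xi(n)=\prod_{j=1}^m f_j\circ T^{\vq_j(n)}$. If $\frac1N\sum_{n\le N}\xi(an+b)$ converges in $L^2(\mu)$ for all $a,b\in\N$, then so does $\frac1{\pi(N)}\sum_{p\le N}\xi(p)$.
\end{theorem}

The hypothesis is now known to hold in all cases, by a theorem of Walsh~\cite{Wa}.

\subsection{Strategy of the proof}
As in~\cite{FHK2}, we compare averages of a polynomial correlation sequence $F$ along the primes with its averages along progressions, and we start from the fact that $F$ is almost orthogonal to any weight of small Gowers norm. In~\cite{FHK2} this fact is applied with the von Mangoldt function as the weight. We apply it only to three weights whose Gowers norms can be estimated by counting. What makes this sufficient is that the fact also holds, uniformly, for all products and averages of the sequences $F(an+b)$.

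The first weight is a sieve. It reduces the problem to bilinear sums $\sum\alpha(a)\beta(b)F(ab)$. The second weight detects divisibility by primes $t$ of a given size, and shows that the substitution $a\mapsto ta$ hardly changes our averages. This lets us move factors from $a$ to $b$ until $a$ is bounded. The third weight arises from the identity
$$
F\bigl(ta\,(b+y/t)\bigr)=F(tab+ay),
$$
whose right hand side is a correlation sequence in $t$. If $b\mapsto\sum_a\alpha(a)F(ab)$ had an irrational frequency $\theta$, this identity would make $e(\theta y/t)$ correlate with a correlation sequence in $t$. But $e(\theta y/t)$ typically has small Gowers norm, because reciprocals of distinct primes cannot cancel. A short induction then bounds the bilinear sums.

Several steps adapt known ideas. Lemmas~\ref{L:gowers} and~\ref{L:PET} together are a version of~\cite[Lemma~3.5]{FHK2}, based on Bergelson's PET induction~\cite{B}. Proposition~\ref{P:compare} corresponds to~\cite[Proposition~3.6]{FHK2}, and Section~\ref{S:main} follows that paper. Our classes $\CC_d$ are relatives of Tao's uniformly almost periodic functions~\cite{T} and of Frantzikinakis's anti-uniform sequences~\cite{Fr}. Lemma~\ref{L:dilate} plays the part that the Tur\'an--Kubilius inequality plays in the Daboussi--K\'atai criterion~\cite{K}, and Lemma~\ref{L:sieve} is a variant of an estimate of Tao and Ter\"av\"ainen~\cite[Section~5]{TT}. Lemma~\ref{L:freq} is modeled on Jenvey's argument excluding eigenvalues in strongly stationary systems~\cite{J} (see also~\cite{FH}), and Lemma~\ref{L:lower} is a simple form of degree lowering~\cite{PP}. Detecting primes by a sieve and bilinear sums is Vinogradov's method, used here qualitatively as in~\cite{DFI}. The part we believe to be new is the bilinear estimate for correlation sequences obtained in this way (Proposition~\ref{P:bilinear}).

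\subsection{Further directions}
We do not reprove the Gowers uniformity of the primes. Our test sequences remain structured along every progression, however sparse, and this is not available for general dual functions on an interval. It would be interesting to remove this restriction. It would also be interesting to obtain good bounds, since the modulus $Q$ in Lemma~\ref{L:freq} makes ours very weak.

\subsection{General conventions and notation}
We write $e(x)=e^{2\pi ix}$ and $T^{\vec v}f=f\circ T^{\vec v}$. For real $N\ge1$, the symbol $\E_{n\le N}$ denotes the average over the integers in $[1,N]$. The \emph{bias} of $F\colon\Z\to\C$ is
$$
[F]_N=\max_P\bigl|\E_{n\le N}\one_P(n)F(n)\bigr|,
$$
where $P$ ranges over the arithmetic progressions contained in $[1,N]$. From Section~\ref{S:linear} on, $d\ge1$ is fixed and $s=d+1$. All constants may depend on $d$, and $c$ denotes a positive constant that may vary between statements.

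\section{Background}

\subsection{Recurrence}
Theorem~\ref{th:ergodic} implies Theorem~\ref{th:comb} by the following principle.

\begin{Corr}[\cite{Fu}, see also \cite{BL}]
For each $E\subset\Z^\ell$ there are a system and a set $S$ with $\mu(S)=d^*(E)$ such that $d^*\bigl(\bigcap_j(E-\vec v_j)\bigr)\ge\mu\bigl(\bigcap_jT^{-\vec v_j}S\bigr)$ for every finite family of vectors $\vec v_j\in\Z^\ell$.
\end{Corr}

\begin{BLT}[\cite{BL}]
If $S$ has positive measure in a system and $\vq_1,\ldots,\vq_m$ are polynomials vanishing at $0$, then $\mu\bigl(S\cap\bigcap_jT^{-\vq_j(n)}S\bigr)>0$ for some $n\in\N$.
\end{BLT}

\subsection{Primes and sifted numbers}\label{S:NT}
The facts in this subsection can be found in~\cite{IK}. Let $\Lambda$ be the von Mangoldt function. The prime number theorem in progressions gives, for fixed $Q$,
\begin{equation}\label{E:PNT}
\sum_{n\le x,\ n\equiv r\,(Q)}\Lambda(n)=\one_{(r,Q)=1}\frac{x}{\phi(Q)}+O_Q\Bigl(\frac{x}{\log^3x}\Bigr).
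\end{equation}
In particular, for large $L$ the set $\PP_L=\PP\cap[L,L+L/\log L]$ has $\gg L/\log^2L$ elements.

Let $R_z$ be the set of integers with no prime factor $p\le z$, and put
$$
V(z)=\prod_{p\le z}(1-1/p),\qquad \rho_z=\one_{R_z}/V(z).
$$
Mertens' estimate says that $V(z)\asymp1/\log z$. By the upper bound sieve, $\rho_z$ has average $O(1)$ on any interval of length at least $z$.

\begin{FL}[{\cite[Lemma~6.3]{IK}}]
Let $E_p$ be events in a probability space, indexed by a set of primes $p\le z$, and let $0\le g(p)\le\min(\kappa/p,1/2)$. For each product $q$ of distinct primes from this set, write the probability of $\bigcap_{p|q}E_p$ as $\prod_{p|q}g(p)+r_q$. Then for every $v\ge1$, the probability that no $E_p$ occurs is
$$
\bigl(1+O_\kappa(e^{-v})\bigr)\prod_p(1-g(p))+O\Bigl(\sum_{q\le z^v}|r_q|\Bigr).
$$
\end{FL}

\subsection{Gowers norms}
Let $N\in\N$, let $f\colon\Z\to\C$ be supported in $[1,N]$, and put $\Delta_hf(n)=f(n+h)\overline{f(n)}$. The Gowers norms~\cite{Go} are given by
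$$
\norm f_{U^1[N]}=|\E_{n\le N}f(n)|,\qquad
\norm f_{U^{s+1}[N]}^{2^{s+1}}=\frac1N\sum_{h\in\Z}\norm{\Delta_hf}_{U^s[N]}^{2^s}.
$$
A general $f$ is first restricted to $[1,N]$, and a real $N$ is rounded down. Unfolding the definition gives
$$
\norm f_{U^s[N]}^{2^s}=N^{-s-1}\sum_{(n,h)\in\Omega_N}\ \prod_{\omega\in\{0,1\}^s}f^\omega(n+\omega\cdot h).
$$
Here $f^\omega$ is $f$ or $\bar f$ according to the parity of $\omega_1+\cdots+\omega_s$, and $\Omega_N$ is the set of $(n,h)\in\Z\times\Z^s$ whose \emph{vertices} $n+\omega\cdot h$ all lie in $[1,N]$. It consists of the $\asymp N^{s+1}$ lattice points of a convex polytope. We use two elementary facts.
\begin{itemize}
\item[(a)] If a function on $\Z^{s+1}$ is bounded by $1$ and has period $q$ in each variable, then its averages on $\Omega_N$ and on $(\Z/q\Z)^{s+1}$ differ by $O(q/N)$. (Tile by cubes of side $q$.)
\item[(b)] Any two of the forms $n+\omega\cdot h$ are linearly independent modulo every prime.
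\end{itemize}

\section{Comparing averages}

\subsection{A class of test sequences}
Let $\CC_0$ be the set of constant sequences of modulus at most $1$. For $d\ge1$, a sequence $F\colon\Z\to\C$ belongs to $\CC_d$ if $F(n)=\langle\xi(n),\eta\rangle$, where $\xi(n)$ and $\eta$ lie in the unit ball of some Hilbert space and, for every $h\in\Z$, the sequence
$$
F_h(n)=\langle\xi(n+h),\xi(n)\rangle
$$
belongs to $\CC_{d-1}$. The following properties are used throughout, usually without comment.

\begin{lemma}\label{L:closure}
The classes $\CC_d$ increase with $d$. Each is closed under conjugation, products, substitutions $n\mapsto an+b$ with $a,b\in\Z$, and finite combinations $\sum\lambda_iF_i$ with $\sum|\lambda_i|\le1$. Indicator functions of residue classes belong to $\CC_1$.
\end{lemma}

\begin{proof}
Taking $\xi$ constant gives $\CC_0\subset\CC_1$, and the other inclusions follow by induction. The closure properties also follow by induction on $d$. Use, respectively, the conjugate Hilbert space, the tensor product, the vectors $\xi(an+b)$, and the direct sum $\bigoplus|\lambda_i|^{1/2}\xi_i(n)$, with the phase of $\lambda_i$ absorbed in $\eta_i$. Finally, taking $\xi(n)=e(\theta n)$ shows that characters belong to $\CC_1$, and the indicator of a residue class is an average of shifted characters.
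\end{proof}

\begin{lemma}\label{L:gowers}
If $F\in\CC_d$, then $|\E_{n\le N}f(n)F(n)|\le2\norm f_{U^{d+1}[N]}$ for every $f\colon\Z\to\C$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. For $d\ge1$, we may assume that $N\in\N$ and that $f$ is supported in $[1,N]$. Expanding $\norm{\E_{n\le N}f(n)\xi(n)}^2$ gives
\begin{equation}\label{E:vdc}
|\E_{n\le N}f(n)F(n)|^2\le\frac1N\sum_{|h|<N}|\E_{n\le N}\Delta_hf(n)F_h(n)|.
\end{equation}
By induction and H\"older's inequality, the right hand side is at most $4\norm f_{U^{d+1}[N]}^2$.
\end{proof}

\begin{lemma}\label{L:PET}
For all $m,D\in\N$ there is $d$ with the following property. In any system, if $\vq_1,\ldots,\vq_m$ have degree at most $D$, $\norm{f_0}_2\le1$, and $\norm{f_j}_\infty\le1$ for $j\ge1$, then
$$
F(n)=\int f_0\prod_{j=1}^mT^{\vq_j(n)}f_j\,d\mu
$$
belongs to $\CC_d$.
\end{lemma}

\begin{proof}
The \emph{type} of the family is $(\tau_D,\ldots,\tau_1)$, where $\tau_i$ counts the distinct leading coefficients (which are vectors) of its members of degree $i$. Types are well ordered lexicographically. We show by induction on the type that, for every $m$, some $d$ depending only on the type and $m$ works. For type zero, $F$ is constant.

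Otherwise, absorb in $f_0$ the factors with constant $\vq_j$, and let $\vq_1$ have the least degree among the remaining polynomials. Take $\xi(n)=\prod_jT^{\vq_j(n)}f_j$ and $\eta=\bar f_0$ in $L^2(\mu)$. Then
$$
F_h(n)=\int\prod_jT^{\vq_j(n+h)-\vq_1(n)}f_j\cdot T^{\vq_j(n)-\vq_1(n)}\bar f_j\,d\mu.
$$
In the new family, $\tau_i$ is unchanged for $i>\deg\vq_1$ and drops by one for $i=\deg\vq_1$, so the type is smaller. Families of at most $2m$ polynomials have only finitely many types. Hence the inductive hypothesis places all the $F_h$ in a single class $\CC_{d-1}$.
\end{proof}

\subsection{Two linear estimates}\label{S:linear}
The first estimate says that a sequence in $\CC_d$ has nearly the same average on the multiples of a typical prime as on all integers. Put $C=2^{s+2}$.

\begin{lemma}\label{L:dilate}
If $L$ is sufficiently large, $M\ge L^C$, and $F\in\CC_d$, then
$$
\E_{t\in\PP_L}\bigl|\E_{n\le M}F(tn)-\E_{n\le LM}F(n)\bigr|\ll1/\log L.
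$$
\end{lemma}

\begin{proof}
Let $N=LM$. For $t\in\PP_L$ we have $N/t=M(1+O(1/\log L))$, and so
$$
\E_{n\le M}F(tn)=\E_{n\le N}\,t\one_{t|n}F(n)+O(1/\log L).
$$
Up to this error, the quantity to be bounded equals $L|\PP_L|^{-1}\E_{n\le N}f(n)F(n)$, where
$$
f(n)=\sum_{t\in\PP_L}\lambda_t(\one_{t|n}-1/t)
$$
for suitable $|\lambda_t|\le2$. By Lemma~\ref{L:gowers}, it suffices to show that $\norm f_{U^s[N]}^{2^s}\ll1/L$.

Expand this power as a sum over choices of a prime $t_\omega\in\PP_L$ for each vertex. By (a), each term may be averaged over a full period, with total error $O(L^{2^{s+1}}/N)=O(1/L)$. By the Chinese remainder theorem, each average then factors over the distinct primes chosen. A prime chosen for exactly one vertex contributes the factor $0$. A prime $t$ chosen for two or more vertices contributes $O(t^{-2})$, by (b). The total is therefore $\ll\sum_{k=1}^{2^s}\bigl(\sum_{t\ge L}t^{-2}\bigr)^k\ll1/L$.
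\end{proof}

The second estimate concerns sifted numbers. From now on $w\ge2^{s+1}$ and $W=\prod_{p\le w}p$, so that $V(w)=\phi(W)/W$.

\begin{lemma}\label{L:sieve}
If $(r,W)=1$, $z\ge w$, $u\ge4$, $N\ge z^u$, and $F\in\CC_d$, then
$$
\E_{n\le N}\bigl(V(w)\rho_z(Wn+r)-1\bigr)F(n)\ll e^{-cu}+w^{-c}.
$$
\end{lemma}

\begin{proof}
Let $\nu(n)=V(w)\rho_z(Wn+r)$ and $\Sigma\subset\{0,1\}^s$. For $w<p\le z$, let $E_p\subset\Omega_N$ be the event that $p$ divides $W(n+\omega\cdot h)+r$ for some $\omega\in\Sigma$, and let $g(p)$ be the density of this condition modulo $p$. Then $g(p)\le2^s/p$, and $g(p)=|\Sigma|/p+O(p^{-2})$ by (b). Also $r_q\ll q/N$ by (a). The Fundamental Lemma, with $v=u/4$, shows that the average of $\prod_{\omega\in\Sigma}\nu(n+\omega\cdot h)$ on $\Omega_N$ is
$$
\bigl(1+O(e^{-u/4})\bigr)\prod_{w<p\le z}\frac{1-g(p)}{(1-1/p)^{|\Sigma|}}+O\bigl(N^{-1/2}\log^{2^s}z\bigr).
$$
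Each factor in the product is $1+O(p^{-2})$, and the last term is $O(N^{-1/4})$. So the average is $1+O(e^{-u/4}+1/w)$. Summing over $\Sigma$ with signs $(-1)^{|\Sigma|}$ gives $\norm{\nu-1}_{U^s[N]}^{2^s}\ll e^{-u/4}+1/w$, and Lemma~\ref{L:gowers} applies.
\end{proof}

\begin{corollary}\label{C:sieve}
Let $N,z\to\infty$, and let $F\in\CC_d$ vary with them.
\begin{enumerate}
\item[(i)] If $N\ge z^u$ for a fixed $u\ge8$ and $[F]_N\to0$, then
$$\limsup|\E_{n\le N}\rho_z(n)F(n)|\ll e^{-cu}.$$
\item[(ii)] If $N\ge z$ and $\E_{n\le N}|F(n)|\to0$, then $\E_{n\le N}\rho_z(n)|F(n)|\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), fix $w$ and split the average into the reduced classes $r$ modulo $W$. Eventually $N/W\ge z^{u/2}$, and so Lemma~\ref{L:sieve} gives
$$
\E_{n\le N}\rho_z(n)F(n)=\frac1{\phi(W)}\sum_r\E_{n\le N/W}F(Wn+r)+O(e^{-cu}+w^{-c})+o(1).
$$
The sum over $r$ tends to $0$ because $[F]_N$ does. Now let $w\to\infty$.

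For (ii), fix $u\ge8$. Mertens' estimate gives $\rho_z\ll u\rho_{z^{1/u}}$. Applying (i) to $|F|^2$, with $z^{1/u}$ in place of $z$, gives $\limsup\E_{n\le N}\rho_z(n)|F(n)|^2\ll ue^{-cu}$. Let $u\to\infty$, and use the Cauchy--Schwarz inequality and $\E_{n\le N}\rho_z(n)\ll1$.
\end{proof}

\subsection{The bilinear estimate}\label{S:bilinear}
Let $F,G\in\CC_d$, $A\ge1$, and $B\in\N$, and define
$$
\Phi(b)=\E_{a\le A}G(a)F(ab),\qquad b\in\Z.
$$
Note that $\Phi\in\CC_d$. A \emph{$k$-product} is a function
$$
g(b)=\one_I(b)\prod_{i=1}^k\Phi^{(i)}(b+h_i),
$$
where $I\subset[1,B]$ is an interval, $h_i\in\Z$, and each $\Phi^{(i)}$ is $\Phi$ or $\bar\Phi$. Then $\Delta_hg$ is a $2k$-product. We write $\hat g(\theta)=\E_{b\le B}g(b)e(\theta b)$. In the next two lemmas, $\delta$ does not depend on $F$, $G$, $A$, or $B$.

\begin{lemma}\label{L:freq}
For all $k\in\N$ and $\ve>0$ there is $\delta>0$ such that, when $A,B\ge1/\delta$, every $k$-product $g$ with $|\hat g(\theta)|\ge\ve$ for some $\theta\in\R$ satisfies $[g]_B\ge\delta$.
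\end{lemma}

\begin{proof}
Take $L$ large in terms of $k$ and $\ve$, and assume that $A$ and $B$ are large in terms of $L$. For $t\in\PP_L$, put
$$
\Phi_t(b)=\E_{a\le A/L}G(ta)F(tab).
$$
Let $g_t$ be obtained from $g$ by replacing $\Phi$ with $\Phi_t$ and omitting the factor $\one_I$. Lemma~\ref{L:dilate}, applied to $a\mapsto G(a)F(ab)$, gives $\E_{t\in\PP_L}|\Phi_t(b)-\Phi(b)|\ll1/\log L$ for every $b\in\Z$. Hence $\E_{t\in\PP_L}|g_t(b)-g(b)|\ll k/\log L$ for every $b\in I$.

Let $Q$ be the product of the primes in $\PP_L$, and let $M=\lfloor B/Q\rfloor$. In $\hat g(\theta)$, replace $g$ by $g_t$, translate $b$ by the integer $mQ/t\le B/L$, and average over $t\in\PP_L$ and $m\le M$. This gives
$$
\hat g(\theta)=\frac1B\sum_{b\in I}e(\theta b)\,\E_{m\le M}\E_{t\in\PP_L}e(\theta mQ/t)\,g_t(b+mQ/t)+O(k/\log L).
$$
The key observation is that
$$
\Phi_t(b+mQ/t)=\E_{a\le A/L}G(ta)F(tab+amQ).
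$$
For fixed $b$ and $m$, the right hand side is defined for all $t\in\Z$ and belongs to $\CC_d$ as a function of $t$. Thus $t\mapsto g_t(b+mQ/t)$ is the restriction to $\PP_L$ of a member of $\CC_d$. By Lemma~\ref{L:gowers},
$$
\ve\ll\log^2L\cdot\E_{m\le M}\norm{f_m}_{U^s[2L]},\qquad\text{where }f_m(t)=\one_{\PP_L}(t)e(\theta mQ/t).
$$

Raise this to the power $2^s$, apply H\"older's inequality, and expand the norm. A cube whose vertices $t_\omega$ lie in $\PP_L$ contributes $\E_{m\le M}e(\theta qm)$, where $q=\sum_\omega\pm Q/t_\omega$. Only $O(L^s)$ cubes have a repeated vertex. For any other cube $q\ne0$, since the prime $t_\omega$ divides all terms of $q$ except one. Summing the geometric series, we obtain
$$
\Bigl(\frac{\ve}{\log^2L}\Bigr)^{2^s}\ll\frac1L+\max_{1\le q\le2^sQ}\frac1{M\operatorname{dist}(q\theta,\Z)}.
$$
As $L$ is large, the term $1/L$ can be dropped. So there is $K=K(k,\ve)$ such that $\theta$ lies within $K/B$ of a rational with denominator $q\le K$. On each residue class modulo $q$ in $[1,B]$, the function $e(\theta b)$ then has total variation at most $2\pi K$. Partial summation gives $\ve\le K(1+2\pi K)[g]_B$.
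\end{proof}

Since differencing takes products to products, we can pass from characters to arbitrary test sequences.

\begin{lemma}\label{L:lower}
For all $j\ge0$, $k\in\N$, and $\ve>0$ there is $\delta>0$ such that, when $A,B\ge1/\delta$, every $k$-product $g$ with $|\E_{b\le B}g(b)H(b)|\ge\ve$ for some $H\in\CC_j$ satisfies $[g]_B\ge\delta$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Constants in this proof may depend on $j$, $k$, and $\ve$. By~\eqref{E:vdc}, there are at least $\ve^2B/2$ values of $h$ with $|\E_{b\le B}\Delta_hg(b)H_h(b)|\ge\ve^2/4$. For these, the inductive hypothesis gives $[\Delta_hg]_B\ge\delta_1$, where $\delta_1\gg1$.

A progression witnessing this bound has step at most $2/\delta_1$. If we round the endpoints of the interval it spans to multiples of $\delta_1B/8$, we lose at most $\delta_1/2$ in the bound and leave only $O(1)$ possible progressions. Hence one progression $P$ serves for $\gg B$ values of $h$. By Plancherel's theorem,
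$$
1\ll\frac1B\sum_{h\in\Z}\bigl|\E_{b\le B}\,g(b+h)\overline{\one_P(b)g(b)}\bigr|^2\le\max_\theta|\hat g(\theta)|^2.
$$
Now apply Lemma~\ref{L:freq}.
\end{proof}

For real $A,B\ge1$, define
\begin{align*}
\Gamma_F(A,B)&=\E_{b,b'\le B}\bigl|\E_{a\le A}F(ab)\overline{F(ab')}\bigr|^2\\
&=\E_{a,a'\le A}\bigl|\E_{b\le B}F(ab)\overline{F(a'b)}\bigr|^2=\Gamma_F(B,A).
\end{align*}

\begin{proposition}\label{P:bilinear}
For every $\ve>0$ there is $\delta>0$ such that $\Gamma_F(A,B)\le\ve$ whenever $F\in\CC_d$, $A,B\ge1/\delta$, and $[F]_{AB}\le\delta$.
\end{proposition}

\begin{proof}
We first prove a bound that is useful when $A$ is small. If $\Gamma_F(A,B)\ge\ve/2$, then $\E_{b\le B}|\Phi(b)|^2\ge\ve/2$ for some $G$ of the form $G(a)=\overline{F(ab')}$. Apply Lemma~\ref{L:lower} with $g=\one_{[1,B]}\Phi$ and $H=\bar\Phi$, and note that
$$
[\Phi]_B\le\max_{a\le A}\,[F(a\,\cdot)]_B\le2A[F]_{AB}.
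$$
We obtain $\delta_0=\delta_0(\ve)>0$ such that, for $A,B\ge1/\delta_0$,
\begin{equation}\label{E:smallA}
\Gamma_F(A,B)\ge\ve/2\quad\Longrightarrow\quad[F]_{AB}\ge\delta_0/(2A).
\end{equation}

Next we move factors from $A$ to $B$. If $L$ is large and $A,B\ge L^C$, then
\begin{equation}\label{E:move}
\Gamma_F(LA,B)=\Gamma_F(A,LB)+O(1/\log L).
\end{equation}
Indeed, Lemma~\ref{L:dilate}, applied to each sequence $a\mapsto F(ab)\overline{F(ab')}$, shows that $\Gamma_F(LA,B)$ is within $O(1/\log L)$ of $\E_{t\in\PP_L}\Gamma_{F(t\,\cdot)}(A,B)$. By symmetry, so is $\Gamma_F(A,LB)$.

Let $A_0\ge1/\delta_0$ be large in terms of $\ve$, and suppose that $A_0\le A\le B$ and $\Gamma_F(A,B)>\ve$. As long as $A>A_0^2$, use~\eqref{E:move} with $L=A^{1/(C+1)}$ to replace $(A,B)$ by $(A/L,LB)$. Each step preserves $AB$, multiplies $\log A$ by $C/(C+1)$, and changes $\Gamma_F$ by $O(1/\log A)$. The errors form a geometric series with sum $O(1/\log A_0)\le\ve/2$. We end with $A_0\le A\le A_0^2$ and $\Gamma_F(A,B)\ge\ve/2$, and then~\eqref{E:smallA} gives $[F]_{AB}\ge\delta_0/(2A_0^2)$. So any $\delta<\delta_0/(2A_0^2)$ works.
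\end{proof}

\subsection{Averages along the primes}\label{S:compare}
In this subsection $N\to\infty$, and $F$ may depend on $N$.

\begin{proposition}\label{P:primes}
If $F\in\CC_d$ and $[F]_N\to0$, then $\E_{n\le N}\Lambda(n)F(n)\to0$.
\end{proposition}

\begin{proof}
Fix $u\ge8$ and $0<\kappa<1$, and let $z=N^{1/u}$. For positive $n\in R_z$, Chebyshev's identity $\log n=\sum_{a|n}\Lambda(a)$ reads
\begin{equation}\label{E:cheb}
\Lambda(n)=\log n-\sum_{ab=n,\ a,b>z}\Lambda(a).
\end{equation}
The prime powers outside $R_z$ contribute $o(1)$ to our average. So we multiply~\eqref{E:cheb} by $\one_{R_z}(n)F(n)$ and average the two terms on the right over $n\le N$.

In the first term, replacing $\log n$ by $\log N$ costs $o(1)$, by the Cauchy--Schwarz inequality and $\E_{n\le N}\one_{R_z}(n)\to0$. Since $V(z)\log N\ll u$, Corollary~\ref{C:sieve}(i) bounds this term by $O(ue^{-cu})+o(1)$.

The second term is $\frac1N\sum\Lambda(a)F(ab)$, summed over $a,b\in R_z$ with $a,b>z$ and $ab\le N$. Cover the range of $a$ by $O(\kappa^{-1}\log N)$ disjoint intervals $(A/(1+\kappa),A]$ with $z\le A\le N/z$. On each interval, replace the condition $ab\le N$ by $b\le B$, where $B=N/A$. The discarded pairs have $N/(1+\kappa)<ab\le N$, so by~\eqref{E:cheb} and the upper bound sieve they contribute $O(\kappa u)$. Each interval now contributes $O(V(z)^2\log N)=O(u^2/\log N)$ times an average
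\begin{equation}\label{E:typeII}
\E_{a\le A}\E_{b\le B}\,\alpha(a)\beta(b)F(ab),\qquad0\le\alpha,\beta\le\rho_z.
\end{equation}
We claim that~\eqref{E:typeII} tends to $0$ for any choice of $A$, $\alpha$, $\beta$ depending on $N$, and hence uniformly. Granting this,
$$
\limsup|\E_{n\le N}\Lambda(n)F(n)|\ll ue^{-cu}+\kappa u,
$$
and we conclude by letting $\kappa\to0$ and then $u\to\infty$.

To prove the claim, put $J(b)=\E_{a\le A}\alpha(a)F(ab)$, choose $\gamma(b)$ of modulus $1$ with $\gamma(b)J(b)=|J(b)|$, and put $J'(a)=\E_{b\le B}\gamma(b)F(ab)$. Then $J'\in\CC_d$. The Cauchy--Schwarz inequality and Proposition~\ref{P:bilinear} give
$$
\E_{a\le A}|J'(a)|^2\le\Gamma_F(A,B)^{1/2}\to0.
$$
By Corollary~\ref{C:sieve}(ii), it follows that $\E_{b\le B}|J(b)|=\E_{a\le A}\alpha(a)J'(a)\to0$. Since $\E_{a\le A}\alpha(a)\ll1$, the sequence $J$ is a bounded multiple of a member of $\CC_d$. A second application of Corollary~\ref{C:sieve}(ii) gives $\E_{b\le B}\beta(b)J(b)\to0$, as claimed.
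\end{proof}

Removing the hypothesis on the bias yields the comparison we need.

\begin{proposition}\label{P:compare}
If $(r,W)=1$, then
$$
\limsup_{N\to\infty}\ \sup_{F\in\CC_d}\Bigl|\E_{n\le N}\Bigl(\frac{\phi(W)}W\Lambda(Wn+r)-1\Bigr)F(Wn+r)\Bigr|\ll w^{-c}.
$$
\end{proposition}

\begin{proof}
Let the integer $y=y(N)$ tend to infinity sufficiently slowly. We first show that, uniformly for $F\in\CC_d$,
\begin{equation}\label{E:model}
\E_{n\le N}\bigl(\Lambda(n)-\rho_y(n)\bigr)F(n)\to0.
\end{equation}
Put $Q=y!$, $M=\lfloor N/Q^2\rfloor$, and $F^\flat(n)=\E_{m\le M}F(n+Qm)$. A progression in $[1,N]$ with step greater than $y$ has $O(N/y)$ terms. One with step at most $y$ changes in $O(N/Q)$ terms when translated by $Qm$. Hence $[F-F^\flat]_N\ll1/y$. Applying Proposition~\ref{P:primes} to $(F-F^\flat)/2\in\CC_d$, we get
$$
\E_{n\le N}\Lambda(n)F(n)=\frac1N\sum_nF(n)\,\E_{m\le M}(\one_{[1,N]}\Lambda)(n-Qm)+o(1).
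$$
By~\eqref{E:PNT} and the slow growth of $y$, the inner average is $\rho_y(n)+o(1)$ uniformly for $N/Q<n\le N$. It is nonzero for only $O(N/Q)$ other values of $n$, where both it and $\rho_y(n)$ are $O(Q/\phi(Q))$. This proves~\eqref{E:model}.

Now apply~\eqref{E:model}, with $WN+r$ in place of $N$, to the product of $F$ and the indicator of the class $r$ modulo $W$. As $W$ is fixed, this allows us to replace $\Lambda$ by $\rho_y$ in the statement. The result then follows from Lemma~\ref{L:sieve} with $z=y$ and $u$ arbitrarily large.
\end{proof}

\section{Proof of the main results}\label{S:main}

\subsection{Proof of Theorem~\ref{th:ergodic}}
Let
$$
F(n)=\mu\bigl(S\cap T^{-\vq_1(n)}S\cap\ldots\cap T^{-\vq_m(n)}S\bigr).
$$
By Lemma~\ref{L:PET}, $F\in\CC_d$ for some $d\ge1$. We need a lower bound for the averages of $F(Wn)$ that does not depend on $W$. It comes from compactness (compare~\cite{BHMP}) and the change of action used in~\cite[Section~4.1]{FHK2}.

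\begin{lemma}\label{L:uniform}
There is $K\in\N$ such that $\sum_{k\le K}F(kn)\ge1/K$ for every $n\in\N$.
\end{lemma}

\begin{proof}
Choose $k_0\in\N$ clearing all denominators, so that $\vq_j(k_0n)=\sum_{i=1}^Dn^i\vec c_{j,i}$ with $\vec c_{j,i}\in\Z^\ell$. Define polynomials $\tilde q_j\colon\Z\to\Z^{\ell D}$ and homomorphisms $\sigma_n\colon\Z^{\ell D}\to\Z^\ell$ by
$$
\tilde q_j(k)=(k\vec c_{j,1},\ldots,k^D\vec c_{j,D}),\qquad\sigma_n(\vec v_1,\ldots,\vec v_D)=\sum_{i=1}^Dn^i\vec v_i.
$$
Then $\sigma_n(\tilde q_j(k))=\vq_j(k_0kn)$. Let $\mu_n$ be the law of $(T^{\sigma_n(v)}\one_S)_{v\in\Z^{\ell D}}$. It is a shift invariant measure on $\{0,1\}^{\Z^{\ell D}}$.

If the lemma fails, there is a sequence $(n_K)$ with $F(kn_K)\to0$ for every $k\in\N$. Take a weak$^*$ limit point of the measures $\mu_{n_K}$. It gives measure $\mu(S)>0$ to the cylinder $\{x_0=1\}$, and measure $\lim_KF(k_0kn_K)=0$ to the cylinder $\{x_0=x_{\tilde q_1(k)}=\cdots=x_{\tilde q_m(k)}=1\}$ for every $k\in\N$. This contradicts the Bergelson--Leibman Theorem.
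\end{proof}

Apply the lemma to the integers $Wn$ with $n\le N/K$, and sum. Each integer up to $N$ is represented as $kn$ at most $K$ times, so
$$
\liminf_{N\to\infty}\E_{n\le N}F(Wn)\ge K^{-3}
$$
for every $W$. Now take $w$ large in terms of $K$ and $d$, and apply Proposition~\ref{P:compare} to the sequence $n\mapsto F(n-r)$. We obtain
$$
\liminf_{N\to\infty}\E_{n\le N}\Lambda(Wn+r)F(Wn)>0.
$$
Proper prime powers contribute $o(1)$, and $0\le F\le1$. Hence, for all large $N$, there are $\gg_{W,K}N/\log N$ primes $p\le WN+r$ with $F(p-r)>0$. This proves Theorem~\ref{th:ergodic}, and with it Theorem~\ref{th:comb}.\qed

\subsection{Proof of Theorem~\ref{th:conv}}
We may assume that $\norm{f_j}_\infty\le1$ for each $j$. By Lemma~\ref{L:PET}, the sequences $\int f_0\,\xi(n)\,d\mu$ with $\norm{f_0}_2\le1$ all lie in one class $\CC_d$. Summing Proposition~\ref{P:compare} over the reduced classes $r\in[1,W]$ and taking the supremum over $f_0$ gives
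$$
\limsup_{N\to\infty}\Bigl\Vert\E_{n\le N}\Lambda(n)\xi(n)-\frac1{\phi(W)}\sum_r\E_{n\le N/W}\xi(Wn+r)\Bigr\Vert_2\ll w^{-c}.
$$
The second expression inside the norm converges by hypothesis. Since $w$ can be arbitrarily large, $\E_{n\le N}\Lambda(n)\xi(n)$ is a Cauchy sequence in $L^2(\mu)$. By the prime number theorem, it differs from $\frac1{\pi(N)}\sum_{p\le N}\xi(p)$ by $o(1)$.\qed

\end{document}
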